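\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Free hypersurfaces and Hilbert functions]
{Free hypersurfaces and Hilbert functions of Milnor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
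Dimca and Sticlaru showed that the Hilbert function of the Milnor algebra decides whether a plane curve is free. We find the exact range of this principle in $\PP^n$: the Hilbert function of a free hypersurface with exponents $d_1\le\dots\le d_n$ forces freeness if and only if $d_{k+1}\ge d_1+\dots+d_k$ for all $k$. For hyperplane arrangements the answer is the same, with $d_i-1$ in place of $d_i$. We also give numerical characterizations of freeness valid for every reduced hypersurface, one of which extends the du Plessis--Wall bound to all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:f=0$ be a reduced hypersurface of degree $d$ in the complex projective space $\PP^n$, and let $S=\C[x_0,\dots,x_n]$. Following K. Saito \cite{KS}, one says that $V$ is {\it free} when the syzygies among the partial derivatives of $f$ form a free $S$-module. The degrees $d_1\le\dots\le d_n$ of a basis are the {\it exponents} of $V$. They determine the Hilbert function of the Milnor algebra $M(f)$, the quotient of $S$ by the partial derivatives.

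For curves there is a converse. Dimca and Sticlaru proved in \cite[Theorem 2.3]{DSt} that the freeness of a plane curve is equivalent to a linear relation among values of this Hilbert function. Dimca \cite{Dmax} then obtained the simpler criterion conjectured there. He also showed that the free curves are those attaining the bound
\begin{equation}\label{dPW}
\tau(C)\le (d-1)^2-r(d-1-r)
\end{equation}
of du Plessis and Wall \cite{dPW}, where $\tau(C)$ is the total Tjurina number and $r$ is the least degree of a syzygy. A recent criterion for curves, in terms of the pole order spectrum, is given in \cite{St}.

Less is known for $n\ge 3$. The Hilbert functions of free surfaces are studied in \cite{DStS}, and an analogue of \eqref{dPW} for surfaces is proved in \cite{DmaxS} under a tameness hypothesis. Free arrangements are characterized in \cite{BPT} by finer data, namely the generic initial ideal or the sectional matrix of the Jacobian ideal. For arbitrary ideals of codimension two, the Hilbert function need not detect the Cohen--Macaulay property, see Migliore and Nagel \cite{MN}.

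In this note we determine, for every $n$, when the Hilbert function of $M(f)$ decides freeness. By Theorem \ref{thmMAIN}, all the hypersurfaces having the Hilbert function of a free one with exponents $d_1\le\dots\le d_n$ are free if and only if
\begin{equation}\label{steep}
d_{k+1}\ge d_1+\dots+d_k\qquad\text{for } k=1,\dots,n-1.
\end{equation}
For $n=2$ this always holds, which accounts for the case of curves. For surfaces it reads $d_3\ge d_1+d_2$. Theorem \ref{thmARR} answers the same question within the class of hyperplane arrangements.

In the second section we state these results and prove their positive parts. We also show that, for any reduced hypersurface, the missing information is carried by the initial degrees of the Koszul cycles of $f$. This is Theorem \ref{thmTAU}, which extends \eqref{dPW} and its equality case to $\PP^n$ with no tameness hypothesis. A by-product, Corollary \ref{corGEN}, is a proof of \cite[Conjecture 1.3]{DStB} in all dimensions.

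The third section describes two operations on hypersurfaces, both familiar in the theory of arrangements. They are used in the fourth section to construct a non-free hypersurface for each sequence violating \eqref{steep}, and the corresponding arrangements. We end with two irreducible surfaces having the same Hilbert function, only one of which is free, see Example \ref{exIRR}. No computer calculation is used.

\section{Free hypersurfaces and Milnor algebras}

Let $f\in S$ be reduced and homogeneous of degree $d\ge2$, with $n\ge 2$. Let $J_f$ be the ideal generated by the partial derivatives $f_0,\dots,f_n$, which have no common factor, and let $M(f)=S/J_f$. We identify $S^{n+1}$ with the module of vector fields $\sum a_i\p_i$. Vector fields and their exterior products are graded by the degree of their coefficients. Put
$$AR(f)=\{\theta:\theta(f)=0\},\qquad D(f)=\{\theta:\theta(f)\in(f)\}=S\theta_E\oplus AR(f),$$
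where $\theta_E$ is the Euler field. The elements of $D(f)$ are said to be {\it tangent} to $f$; they are the fields tangent to each factor of $f$. The module $AR(f)$ has rank $n$, and $V$ is free when $AR(f)$, or equivalently $D(f)$, is free. Saito's criterion \cite{KS} says that $n+1$ homogeneous elements of $D(f)$, independent over $S$, form a basis if and only if their degrees add up to $d$. Their determinant is then a nonzero constant multiple of $f$.

We write $HP(-;t)$ for Hilbert series and set $Q_f(t)=(1-t)^{n+1}HP(AR(f);t)$, so that
\begin{equation}\label{HP}
HP(M(f);t)=\frac{1-(n+1)t^{d-1}+t^{d-1}Q_f(t)}{(1-t)^{n+1}}.
\end{equation}
For a sequence $\bd=(d_1,\dots,d_n)$ of non-negative integers with sum $d-1$, let $H_{\bd}(t)$ be the series obtained by putting $t^{d_1}+\dots+t^{d_n}$ in place of $Q_f(t)$ in \eqref{HP}. It is the series of any free hypersurface with exponents $\bd$, for instance of the arrangement $x_0\prod_{d_i>0}(x_i^{d_i}-x_0^{d_i})=0$.

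\begin{definition}
(i) A sequence of integers $0\le d_1\le\dots\le d_n$ is {\it steep} if it satisfies \eqref{steep}.

\noindent (ii) For $0\le k\le n$, let $Z_k(f)\subset\bigwedge^kS^{n+1}$ be the kernel of the contraction with $df$, that is, the module of Koszul $k$-cycles of $f_0,\dots,f_n$. Let $r_k$ be the least degree of a nonzero element of $Z_k(f)$. We put $\delta_k=r_k-r_{k-1}$ and $\delta=(\delta_1,\dots,\delta_n)$.

\noindent (iii) Let $\Sigma$ be the subscheme defined by $J_f$. The degree of its codimension two part is denoted by
$$\tau(V)=\lim_{t\to1}(1-t)^{n-1}HP(M(f);t).$$
\end{definition}

For $n=2$, the number $\tau(V)$ is the total Tjurina number. One has $Z_0(f)=S$ and $Z_1(f)=AR(f)$. The rank one module $Z_n(f)$ is generated by the contraction of $\p_0\wedge\dots\wedge\p_n$ with $df$, whose coefficients are the $\pm f_i$. Contraction with a suitable $dx_i$ shows that $r_{k-1}\le r_k$. Hence
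$$0=r_0\le r_1\le\dots\le r_n=d-1,$$
and the $\delta_k$ are non-negative integers with sum $d-1$.

Our main results are the following.

\begin{thm}\label{thmMAIN}
Let $0\le d_1\le\dots\le d_n$ be integers with sum $d-1\ge1$. The following are equivalent.

\noindent (i) Every reduced hypersurface $V:f=0$ of degree $d$ in $\PP^n$ with $HP(M(f);t)=H_\bd(t)$ is free.

\noindent (ii) Every reduced hypersurface $V:f=0$ of degree $d$ in $\PP^n$ such that $HP(M(f);t)$ and $H_\bd(t)$ agree in degrees $\le d-1+d_n$ is free with exponents $\bd$.

\noindent (iii) The sequence $\bd$ is steep.
\end{thm}

\begin{thm}\label{thmARR}
Assume moreover that $d_1\ge1$. If $V$ is required to be a hyperplane arrangement, then each of the statements (i) and (ii) above holds if and only if $(d_1-1,\dots,d_n-1)$ is steep.
\end{thm}

The assumption $d_1\ge 1$ only says that the arrangements are essential. The positive parts of both theorems rest on the next lemma. Let $K$ be the fraction field of $S$.

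\begin{lem}\label{lemSAT}
Let $\theta_1,\dots,\theta_k\in AR(f)$ be homogeneous and independent over $S$, and let $F$ be the submodule they generate. Write $\theta_1\wedge\dots\wedge\theta_k=h\pi$, where $h\in S$ and the coefficients of $\pi\in Z_k(f)$ have no common factor. Let $c=\deg\pi$.

\noindent (i) If $h$ is constant, then $F=S^{n+1}\cap (F\otimes K)$.

\noindent (ii) If $h$ is not constant, then $F_c\ne AR(f)_c$.

\noindent (iii) If $h$ is not constant and $x_0\cdots x_n$ divides $f$, then $F_{c-k+1}\ne AR(f)_{c-k+1}$.
\end{lem}

\proof
(i) Let $\theta=\sum a_i\theta_i\in S^{n+1}$ with $a_i\in K$. Taking the exterior product with all the $\theta_j$, $j\ne i$, we see that $a_i\pi$ has polynomial coefficients. Hence $a_i\in S$.

(ii) Write $\pi=\sum_{|L|=k}\pi_L\p_L$. Choose an irreducible factor $q$ of $h$ and a set $I$ such that $q$ does not divide $\pi_I$. For $i\in I$, let $\eta_i$ be the contraction of $\pi$ with all the $dx_j$, $j\in I\setminus\{i\}$. It lies in $F\otimes K$ and has polynomial coefficients of degree $c$, so $\eta_i\in AR(f)_c$. The matrix $(\eta_i(x_j))_{i,j\in I}$ is diagonal, with determinant $\pm\pi_I^k$. If all the $\eta_i$ were in $F$, this determinant would be a multiple of the corresponding minor $h\pi_I$ of the $\theta_i$, and hence of $q$. So some $\eta_i$ is not in $F$.

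(iii) Modulo $x_j$ we have $df\equiv(f/x_j)\,dx_j$, and $f/x_j\not\equiv0$. As the contraction of $\pi$ with $df$ vanishes, $x_j$ divides $\pi_L$ whenever $j\in L$. Thus the field $\eta_i\notin F$ found above is divisible by $\prod_{j\in I\setminus\{i\}}x_j$. The quotient lies in $AR(f)_{c-k+1}$ and not in $F$.
\endproof

\begin{prop}\label{propKEY}
Let $0\le d_1\le\dots\le d_n$ have sum $d-1$, and assume that $HP(M(f);t)$ and $H_\bd(t)$ agree in degrees $\le d-1+d_n$. Then either $V$ is free with exponents $\bd$, or there are integers $c$ and $1\le k\le n-1$ such that
$$\max(r_k,d_{k+1})\le c<d_1+\dots+d_k.$$
In the second case, if $V$ is an essential arrangement, one also has $d_{k+1}\le c-k+1$.
\end{prop}

\proof
By \eqref{HP}, the assumption means that
\begin{equation}\label{ar}
\dim AR(f)_j=\sum_{i=1}^n\dim S_{j-d_i}\qquad\text{for } j\le d_n.
\end{equation}
In particular there is a nonzero $\theta_1\in AR(f)_{d_1}$. Suppose that we have found independent syzygies $\theta_1,\dots,\theta_k$ of degrees $d_1,\dots,d_k$, with $k<n$, and use the notation of Lemma \ref{lemSAT}. Since $F$ is free, \eqref{ar} shows that $F_j=AR(f)_j$ for $j<d_{k+1}$, and that there is a syzygy $\theta_{k+1}\notin F$ of degree $d_{k+1}$.

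If $h$ is not constant, then $r_k\le c<d_1+\dots+d_k$, and Lemma \ref{lemSAT} (ii) gives $c\ge d_{k+1}$. For an essential arrangement we may choose the coordinates among the factors of $f$, and Lemma \ref{lemSAT} (iii) gives $c-k+1\ge d_{k+1}$. So we are in the second case.

If $h$ is constant, then $\theta_1,\dots,\theta_{k+1}$ are independent by Lemma \ref{lemSAT} (i), and we continue. If we reach $k=n$, then $V$ is free with exponents $\bd$ by Saito's criterion.
\endproof

\begin{proof}[Proof of Theorems \ref{thmMAIN} and \ref{thmARR}, first part]
In both theorems (ii) implies (i). If $\bd$ is steep, the second case of Proposition \ref{propKEY} cannot occur, so (ii) holds. In the setting of Theorem \ref{thmARR}, formula \eqref{ar} gives $AR(f)_0=0$, so $V$ is essential. The second case then yields $d_{k+1}-1<\sum_{i\le k}(d_i-1)$, and it cannot occur if $(d_1-1,\dots,d_n-1)$ is steep. It remains to show that (i) fails for all the other sequences, which is done in Section \ref{secEX}.
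\end{proof}

The next result applies to every reduced hypersurface. For $n=2$ one has $\delta=(r_1,d-1-r_1)$, and we get back \eqref{dPW} and its equality case.

\begin{thm}\label{thmTAU}
For any reduced hypersurface $V:f=0$ of degree $d\ge2$ in $\PP^n$ one has
\begin{equation}\label{bound}
\tau(V)\le(d-1)^2-\sum_{i<j}\delta_i\delta_j.
\end{equation}
Moreover, the following are equivalent, and they imply that the exponents of $V$ are $\delta_1,\dots,\delta_n$.

\noindent (i) $V$ is free.

\noindent (ii) $HP(M(f);t)$ and $H_\delta(t)$ agree in degrees $\le d-1+\max_i\delta_i$.

\noindent (iii) Equality holds in \eqref{bound}.
\end{thm}

The proof uses two standard facts on slope stability on $\PP^n$. We regard Chern characters as rational numbers.

(a) Let $\E$ be torsion free, with Harder--Narasimhan slopes $-\mu_1\ge-\mu_2\ge\cdots$, each repeated according to the rank of the corresponding factor. If $(\bigwedge^k\E)^{\vee\vee}(c)$ has a nonzero section, then $c\ge\mu_1+\dots+\mu_k$. This follows from the semistability of tensor products and exterior powers of semistable sheaves in characteristic zero, see \cite[Sections 3.1 and 3.2]{HL}.

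(b) A stable reflexive sheaf $\G$ of rank $\rho$ and slope $-\mu$ satisfies Bogomolov's inequality $2\ch_2(\G)\le\rho\mu^2$. If equality holds, then $\G$ is locally free and projectively flat, see \cite[Corollary 3]{BS}. As $\PP^n$ is simply connected and $\G$ is stable, $\G$ is then a line bundle.

\begin{proof}[Proof of Theorem \ref{thmTAU}]
Let $\E$ be the sheaf associated to $AR(f)$. The exact sequence
$$0\to\E\to\OO^{n+1}\to\OO(d-1)\to\OO_\Sigma(d-1)\to0$$
gives $c_1(\E)=1-d$ and $2\ch_2(\E)=2\tau(V)-(d-1)^2$. Since $\sum\delta_i=d-1$, the inequality \eqref{bound} says that $2\ch_2(\E)\le\sum\delta_i^2$.

The module $Z_k(f)$ is reflexive, and its sheaf agrees with $\bigwedge^k\E$ outside $\Sigma$. Hence
$$Z_k(f)_c=H^0\big((\textstyle\bigwedge^k\E)^{\vee\vee}(c)\big).$$
Let $\mu_1\le\dots\le\mu_n$ be as in (a), so that $r_k\ge\mu_1+\dots+\mu_k$. When $k$ is the rank of a term of the Harder--Narasimhan filtration, the determinant of this term gives a section showing that equality holds. Therefore, on the block of indices belonging to one Harder--Narasimhan factor, the common value of the $\mu_i$ is the average of the $\delta_i$. It follows that $\sum\mu_i^2\le\sum\delta_i^2$.

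Refine the filtration so that its factors $\G_j$ are torsion free and stable. Since $\G_j^{\vee\vee}/\G_j$ is supported in codimension at least two, (b) gives
\begin{equation}\label{chain}
2\ch_2(\E)\le\sum_j2\ch_2(\G_j^{\vee\vee})\le\sum_i\mu_i^2\le\sum_i\delta_i^2.
\end{equation}
This proves \eqref{bound}.

If $V$ is free with exponents $d_1\le\dots\le d_n$, then $\E=\bigoplus\OO(-d_i)$ and $r_k=d_1+\dots+d_k$. Thus $\delta=\bd$, and (ii) and (iii) hold.

Assume (ii), and let $\bd$ be the non-decreasing rearrangement of $\delta$. Then $r_k=\delta_1+\dots+\delta_k\ge d_1+\dots+d_k$ for all $k$, so $V$ is free by Proposition \ref{propKEY}.

Assume (iii). Then equality holds throughout \eqref{chain}, so by (b) the sheaves $\G_j^{\vee\vee}$ are the line bundles $\OO(-\mu_j)$, $1\le j\le n$. A general line $L$ avoids $\Sigma$ and the points where some $\G_j$ is not locally free. So $\E|_L$ is filtered by subbundles with successive quotients $\OO_L(-\mu_1),\dots,\OO_L(-\mu_n)$. This filtration splits, because $H^1(\OO_L(\mu_j-\mu_i))=0$ for $i<j$. If $R$ is the homogeneous coordinate ring of $L$, we get the resolution
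$$0\to\bigoplus_iR(1-d-\mu_i)\to R(1-d)^{n+1}\to R\to M(f)\otimes_SR\to0.$$
It shows that $M(f)\otimes_SR$ has length $\frac12\big((d-1)^2+\sum\mu_i^2\big)=\tau(V)$. In particular $\tau(V)>0$, so $M(f)$ has dimension $n-1$. The $n-1$ linear forms defining $L$ are then a system of parameters of $M(f)$ whose colength equals its multiplicity $\tau(V)$. Hence $M(f)$ is Cohen--Macaulay, see \cite[Theorem 17.11]{Ma}. So it has projective dimension two, and $AR(f)$ is free.
\end{proof}

The last step is a form of the splitting criterion of Elencwajg and Forster \cite{EF}, which compares $c_2$ with the splitting type on a line.

For $n=3$ the following statement is \cite[Conjecture 1.3]{DStB}. The version with $n$ generators instead of $n+1$ is proved in \cite{DStB}, also by means of the Koszul relations.

\begin{cor}\label{corGEN}
If $V$ is not free, then $AR(f)$ has at least $n+1$ minimal generators of degree $\le d-1$.
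\end{cor}

\proof
The submodule $F$ generated in degrees $\le d-1$ contains the relations $f_i\p_j-f_j\p_i$, so it has rank $n$. Suppose that it has only $n$ generators, and apply Lemma \ref{lemSAT} to them. Here $\pi$ generates $Z_n(f)$, so $c=d-1$ and $F_c=AR(f)_c$. Thus $h$ is constant by (ii), and $AR(f)=F$ is free by (i).
\endproof

\section{Two operations on hypersurfaces}

The first operation adds a variable. For arrangements it is a special case of the usual extension over a modular flat.

\begin{lem}\label{lemADD}
Let $g\in\C[x_0,\dots,x_k]$ be reduced and homogeneous, and let $q$ be a factor of $g$ of degree $s\ge1$. Let $y$ be a new variable, and let $h$ be a reduced form of degree $a\ge0$ which is a polynomial in $y$ and $q$, monic in $y$. Then $f=gh$ is reduced,
$$Q_f(t)=Q_g(t)+t^a,$$
and $f=0$ is free in $\PP^{k+1}$ if and only if $g=0$ is free in $\PP^k$. If $s\le2$, such a form $h$ exists for every $a\ge0$.
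\end{lem}

\proof
As $h$ is monic in $y$, it is prime to $g$. Forgetting the coefficient of $\p_y$ gives a map $D(f)\to D(g)\otimes\C[y]$. It has the section
$$\theta\mapsto\tilde\theta=\theta+\frac{\theta(q)}{sq}\,y\p_y,$$
since Euler's formula gives $\tilde\theta(h)=\frac{a\theta(q)}{sq}h$. Its kernel is generated by $h\p_y$, since $h$ is prime to $h_y$. So $D(f)$ is the direct sum of $D(g)\otimes\C[y]$ and of a free module with one generator of degree $a$. For the last claim, write $a=sb+\epsilon$ with $0\le\epsilon<s$, and take $h=y^\epsilon\prod_{j=1}^b(y^s-jq)$.
\endproof

The second operation removes a hyperplane from a free divisor. For arrangements its effect was determined by Abe \cite{Abe}. We need the following numerical version for arbitrary hypersurfaces.

\begin{lem}\label{lemDEL}
Let $R$ be a polynomial ring in $k$ variables $x_i$, and let $\Phi=wg\in R[w]$ define a free hypersurface in $\PP^k$ with exponents $e_1,\dots,e_k$. Let $\theta_0,\dots,\theta_k$ be a homogeneous basis of $D(\Phi)$, and consider the $k\times(k+1)$ matrix $B=(\theta_j(x_i)|_{w=0})$. Then $B$ has rank $k$. If $G$ is the greatest common divisor of its maximal minors and $\ell=e_1+\dots+e_k-\deg G$, then
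\begin{equation}\label{POG}
Q_g(t)=t^{e_1}+\dots+t^{e_k}+t^\ell-t^{\ell+1}.
\end{equation}
\end{lem}

\proof
The matrix $B$ represents the restriction map $D(\Phi)/wD(\Phi)\to R^k$. The fields $g\p_i$ lie in $D(\Phi)$ and $w$ does not divide $g$, so the rank is $k$. The kernel is therefore freely generated by the vector of signed maximal minors divided by $G$. As the $\theta_j$ have degrees $1,e_1,\dots,e_k$, this generator has degree $\ell+1$.

On the other hand, $w$ divides $\theta(w)$ for every $\theta\in D(\Phi)$. So $\theta$ restricts to zero exactly when $\theta=w\theta'$ for some field $\theta'$, and $w\theta'\in D(\Phi)$ if and only if $\theta'\in D(g)$. The kernel is thus $wD(g)/wD(\Phi)$. Hence $D(g)/D(\Phi)\cong R(-\ell)$, which gives \eqref{POG}.
\endproof

\section{New examples of non-free divisors}\label{secEX}

We first realize \eqref{POG} for enough values of $\ell$. The negative term will then be cancelled by means of Lemma \ref{lemADD}. The free divisors below are built one variable at a time, in the spirit of the triangular constructions of Buchweitz and Conca \cite{BC}.

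\begin{prop}\label{propHYP}
Let $k\ge2$, let $1\le e_1\le\dots\le e_k$ be steep, and let $1\le\gamma\le e_1$. Then there is a reduced hypersurface $g=0$ in $\PP^k$ of degree $e_1+\dots+e_k$, having a component of degree $\le 2$, which satisfies \eqref{POG} with $\ell=e_1+\dots+e_k-\gamma$.
\end{prop}

\proof
If $e_k=1$, then $k=2$ and $e_1=\gamma=1$. A smooth conic has $Q_g=3t-t^2$, as required. Assume from now on that $e_k\ge2$, and put $\sigma_j=e_1+\dots+e_j$.

{\it Step 1: an affine construction.} Choose $u,g_1\in\C[x_1]$ of degrees $\gamma-1$ and $e_1-\gamma+1$ such that $ug_1$ has simple roots. For $j=1,\dots,k$ we construct a non-constant polynomial $g_j\in\C[x_1,\dots,x_j]$ and polynomial vector fields on $\C^j$ with the following properties.
\begin{enumerate}
\item The polynomial $ug_j$ is reduced of degree $\sigma_j$.
\item There are independent fields $\theta_1,\dots,\theta_j$ tangent to $ug_j$, with $\deg\theta_i\le e_i$.
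\item There is a field $\xi$ tangent to $u$, with $\deg\xi\le\sigma_j$ and $\xi(g_j)\equiv1$ modulo $g_j$.
\end{enumerate}
For $j=1$ take $\theta_1=ug_1\p_1$ and $\xi=ub\p_1$, where $b$ is the inverse of $u\,\p_1g_1$ modulo $g_1$ with $\deg b<\deg g_1$.

We pass from $j$ to $j+1$, marking the new fields by a prime. If $e_{j+1}=1$, then $j=e_1=\gamma=1$ and $u$ is constant. In this case we take
$$g_2=x_2-x_1^2,\quad\theta'_1=\p_1+2x_1\p_2,\quad\theta'_2=x_1\p_1+2x_2\p_2,\quad\xi'=\p_2.$$
Otherwise let $m=e_{j+1}-1\ge1$, write $w=x_{j+1}$, and set
$$v=w^mg_j-1,\qquad g_{j+1}=wv.$$
The polynomial $v$ is reduced since $w\p_wv-mv=m$. It is prime to $uw$ since $v=-1$ for $w=0$. This gives (1).

Write $\theta_i(g_j)=\lambda_ig_j$ and $\xi(g_j)=1+\lambda g_j$, so that $\deg\lambda_i<e_i$ and $\deg\lambda<\sigma_j$. Put
$$\theta_i'=\theta_i-\frac{\lambda_i}{m}\,w\p_w\quad(i\le j),\qquad
\theta_{j+1}'=-\xi+\frac{w^m+\lambda}{m}\,w\p_w.$$
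These fields are tangent to $u$ and to $w$, and one computes
$$\theta_i'(v)=0\quad(i\le j),\qquad\theta_{j+1}'(v)=w^mv.$$
Hence they are tangent to $ug_{j+1}$, and they are independent. Clearly $\deg\theta_i'\le e_i$ for $i\le j$, while $\deg\theta'_{j+1}\le\max(\sigma_j,m+1)=e_{j+1}$ because the sequence is steep. This gives (2).

Finally let $\xi'=\frac1m(1+(m+1)v)\p_w$, of degree $<\sigma_{j+1}$. Then
$$\xi'(g_{j+1})=\tfrac1m\big(1+(m+1)v\big)\big(m+(m+1)v\big).$$
This equals $1$ for $v=0$ and for $v=-1$, hence on the whole zero set of the reduced polynomial $g_{j+1}$. This gives (3).

{\it Step 2: homogenization.} Let $\Phi_j$ be $x_0$ times the homogenization of $ug_j$, a reduced form of degree $\sigma_j+1$. Homogenize the coefficients of each $\theta_i$ to degree $e_i$. We obtain fields in $D(\Phi_j)$ which kill $x_0$. Together with $\theta_E$ they are independent, so they form a basis by Saito's criterion. Thus $\Phi_j=0$ is free in $\PP^j$ with exponents $e_1,\dots,e_j$.

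{\it Step 3: deletion.} Since $e_k\ge2$, the last variable $w=x_k$ divides $\Phi_k$. Let $g=\Phi_k/w$, which has degree $\sigma_k$ and the linear factor $x_0$. By Lemma \ref{lemDEL}, it is enough to show that $\deg G=\gamma$.

The first $k$ columns of $B$ are the basis of $D(\Phi_{k-1})$ found in Step 2. The last column is a homogenization of $-\xi$, where $\xi$ is the field attached to $g_{k-1}$. In particular $G$ divides $\Phi_{k-1}$. All the columns are tangent to the $\gamma$ linear factors of $\Phi_{k-1}$ coming from $x_0$ and $u$. So $B$ drops rank along each of them, and these factors divide $G$.

Consider now a general point of a component of $g_{k-1}=0$, with $x_0=1$. The first $k$ columns have a reduced determinant, so at this point they have rank $k-1$ and span the tangent hyperplane to the cone $\Phi_{k-1}=0$. By (3), the last column is not in this hyperplane. So $B$ has rank $k$ there, and $G$ has no further factor. Hence $\deg G=\gamma$.
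\endproof

\begin{prop}\label{propARR}
Let $k\ge2$, let $2\le e_1\le\dots\le e_k$, and let $1\le\gamma\le e_1-1$. Then there is an arrangement $g=0$ of $e_1+\dots+e_k$ hyperplanes in $\PP^k$ which satisfies \eqref{POG} with $\ell-1=\sum_i(e_i-1)-\gamma$.
\end{prop}

\proof
Use coordinates $w,x_1,\dots,x_k$, and let $\zeta$ be a primitive root of unity of order $e_2-1$. Put
$$P_1=x_1\prod_{a=1}^{e_1-\gamma}(x_1-\zeta^aw)\prod_{b=1}^{\gamma-1}(x_1-\zeta^bx_2),\qquad
P_2=x_2(x_2^{e_2-1}-w^{e_2-1}),$$
and $P_j=x_j^{e_j}-w^{e_j}$ for $j\ge3$. Let $g=P_1\cdots P_k$ and $\Phi=wg$. In the list $w,P_2,P_1,P_3,\dots,P_k$, each $P_j$ introduces the new variable $x_j$. The difference of any two of its linear factors, taken monic in $x_j$, is proportional to a factor of an earlier term. So the arrangement $\Phi=0$ is supersolvable, and it is free with exponents $e_1,\dots,e_k$, see \cite[Theorem 4.58]{OT}.

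The form $g|_{w=0}$ has $k+\gamma-1$ distinct linear factors. In view of Lemma \ref{lemDEL}, it remains to see that $G$ is their product. This is contained in \cite{Abe}, and here is the argument. Since $g\p_i\in D(\Phi)$, the form $G$ divides a power of $g|_{w=0}$. Let $\alpha$ be a linear factor of $g|_{w=0}$, and make it one of the coordinates $x_i$. Every field in $D(\Phi)$ preserves the ideal $(\alpha,w)$, so $\alpha$ divides a row of $B$, and hence $G$. Let $g'$ be the product of the linear factors of $\Phi$ which are not in $(\alpha,w)$. Then $D(\Phi)$ contains $g'(\alpha\p_\alpha+w\p_w)$ and the fields $g'\p_i$ for $x_i\ne\alpha$. So $G$ divides $\alpha\,(g'|_{w=0})^k$, and $\alpha^2$ does not divide $G$.
\endproof

\begin{proof}[End of the proof of Theorems \ref{thmMAIN} and \ref{thmARR}]
Assume that $\bd$ is not steep. Let $p$ be the least index with $d_{p+1}<d_1+\dots+d_p$, and let $i$ be the largest index with
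$$\gamma:=d_i+\dots+d_p-d_{p+1}>0.$$
Then $i<p$ because $d_p\le d_{p+1}$, and $\gamma\le d_i$ by the maximality of $i$. The sequence $(d_i,\dots,d_p)$ is steep by the minimality of $p$. Proposition \ref{propHYP} gives a hypersurface $g=0$ in $\PP^{p-i+1}$ of degree $d_i+\dots+d_p$ with
$$Q_g(t)=t^{d_i}+\dots+t^{d_{p+1}}-t^{d_{p+1}+1}.$$
It is not free, since $Q_g$ has a negative coefficient. Apply Lemma \ref{lemADD} with $a=d_{p+1}+1$, and then with $a=d_j$ for each $j<i$ and each $j>p+1$, always using the same factor $q$ of degree $\le2$. The result is a reduced non-free hypersurface $f=0$ of degree $d$ in $\PP^n$ with $Q_f(t)=\sum_jt^{d_j}$. By \eqref{HP} we have $HP(M(f);t)=H_\bd(t)$, so (i) fails. This proves Theorem \ref{thmMAIN}.

For Theorem \ref{thmARR}, define $p$, $i$ and $\gamma$ in the same way from the sequence $(d_1-1,\dots,d_n-1)$, so that $i<p$ and $1\le\gamma\le d_i-1$. Proposition \ref{propARR}, applied to $(d_i,\dots,d_p)$, gives an arrangement with $Q_g$ as displayed above. We conclude as before with $q$ linear, so that all the added components are hyperplanes.
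\end{proof}

\begin{ex}
The first sequence of positive integers which is not steep is $(1,1,1)$. With $q=x^2+y^2+z^2$, the quartic surfaces
$$xyzw=0\qquad\text{and}\qquad q(w^2-q)=0$$
both have $HP(M(f);t)=(1-4t^3+3t^4)/(1-t)^4$ and $\tau(V)=6$, and only the first is free. Theorem \ref{thmTAU} tells them apart. For the second one, the contraction of $\p_x\wedge\p_y\wedge\p_z$ with $dq$ is a Koszul cycle of degree one. Hence $\delta=(1,0,2)$, and the bound \eqref{bound} is $7$.

For arrangements the first case is $(2,2,2)$. The seven planes
$$xyz(x+y+z)(w^3-x^3)=0$$
form a non-free arrangement with the Hilbert function of the free arrangement $w(x^2-w^2)(y^2-w^2)(z^2-w^2)=0$.
\end{ex}

\begin{ex}\label{exIRR}
Irreducibility does not restore the criterion. Consider the surfaces defined by
\begin{align*}
f&=x^{13}+x^8z^5+x^4z^8w+z^{12}y,\\
g&=x^{13}+x^6z^7+x^4z^8w+z^{10}w^3+z^{12}y.
\end{align*}
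They are irreducible, being linear in $y$ with coprime coefficients. We claim that both have the Hilbert series $H_{(4,4,4)}$, and that only the first is free.

For a homogeneous ideal $I$ put $[I]=(1-t)^4HP(I;t)$. If $P$ is a form of degree $p$ not divisible by $z$, there is an exact sequence
$$0\to(I:P)(-p-s)\to S(-p)\oplus I(-s)\to(P)+z^sI\to0.$$
So $[(P)+z^sI]=t^p+t^s[I]-t^{p+s}[I:P]$. For $P\in I$ this is a basic double link, as used in \cite{MN}, and it preserves the property of having projective dimension $\le1$.

For $f$, let $I=(z^4,x^4)$ and $P=f_z/z^4=5x^8+8x^4z^3w+12z^7y\in I$. Put $I'=(P)+z^4I$, so that $J_f=(f_x)+z^4I'$. The elements $z^3P$ and $x^4P$ show that $x^8z^3$ and $x^{12}$ lie in $I'$, and hence $f_x\in I'$. Thus $J_f$ comes from $I$ by two basic double links, and $f=0$ is free. Moreover $[I']=3t^8-2t^{12}$ and $[J_f]=4t^{12}-3t^{16}$.

For $g$, let $I=(z^4,x^4+3z^2w^2)$ and $P=g_z/z^6=7x^6+zA$, where $A=8x^4w+10z^2w^3+12z^4y$. Put $I'=(P)+z^2I$, so that $J_g=(g_x)+z^6I'$. Modulo $I$ we have
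$$A\equiv-14z^2w^3,\qquad P\equiv-7z^2w^2(3x^2+2zw).$$
Since $I:z^2w^2=(z^2,x^4)=(z^2,(3x^2+2zw)(3x^2-2zw))$, we get $I:P=(z^2,3x^2-2zw)$. Hence $[I']=3t^6-3t^{10}+t^{12}$. Next, $A^2\in I$, so $49x^{12}=P(7x^6-zA)+z^2A^2\in I'$. As $z^6\in I'$, it follows that $g_x\in I'$. Therefore
$$[J_g]=t^{12}+t^6[I']-t^{18}=4t^{12}-3t^{16}=[J_f].$$
If $g=0$ were free, then $AR(g)$ would be generated in degree $4$. But $z^6$ divides $g_y,g_z,g_w$ and $z$ does not divide $g_x$, so no syzygy of degree $4$ involves $g_x$. Such syzygies cannot generate $g_y\p_x-g_x\p_y$, and so $g=0$ is not free.
\end{ex}

\begin{rk}
Theorems \ref{thmMAIN} and \ref{thmARR} settle the question for all reduced hypersurfaces and for arrangements. We have not determined the corresponding list of exponents within the class of irreducible hypersurfaces, or within the class of locally free ones.
\end{rk}

\end{document}
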